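# Optimal estimation of a sparse projection in linear models with arbitrary deterministic designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a deterministic design has more columns than rows, the data identify only the projection of the regression vector onto the row space. Shao and Deng (2012) studied consistent prediction when this projection is approximately sparse, under conditions on the dimension, the eigenvalues, the signal and the errors. We keep only their sparsity assumption, weaken it, and find the optimal rate. Sparsity is measured by the total leverage $d$ of the large components, which never exceeds their number and can be far smaller. With normal errors, $d/r\to0$ and negligible small components, the minimax prediction error for the worst design of rank $r$ is $(2+o(1))\sigma^2d\log(r/d)/n$, whatever the number of columns. Consistency requires only a finite error variance, and the optimal rate under a $k$th moment is also obtained. A convex procedure attains these rates up to the square root of the condition number. Under a conjecture on sparse principal components, no polynomial-time estimator can lower this power.

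## 1. Introduction

We study the linear model
$$y=X\beta+\varepsilon,\tag{1}$$
where $X$ is a deterministic $n\times p$ matrix of rank $r\ge1$ and the components of $\varepsilon$ are independent and identically distributed with mean 0 and variance $\sigma^2\in(0,\infty)$. If $p>r$, only the projection $\theta$ of $\beta$ onto the row space $\mathcal R(X)$ is identifiable. Since $X\theta=X\beta$, this is enough for prediction. We assess an estimator $\tilde\theta$ by
$$R(\tilde\theta)=E\|X\tilde\theta-X\theta\|^2$$
and call it $L_2$-consistent if $R(\tilde\theta)/n\to0$. Let $\lambda$ and $\Lambda$ be the smallest positive and the largest eigenvalues of $X'X$, and let $\kappa=\Lambda/\lambda$.

Shao and Deng (2012) proposed to threshold a ridge estimator, with penalty $h_n$, at a level $a_n\asymp n^{-\alpha}$. Let $s_n$ be the number of $|\theta_j|$ exceeding $a_n$ and $v_n$ the sum of the others. Their Theorem 3 states that
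$$n^{-1}R=O\big(s_n/n+a_nv_n+h_n^2n^{-(1+\eta-2\tau)}\big).\tag{2}$$
Besides the sparsity conditions $s_n/r\to0$ and $a_nv_n\to0$, it assumes that $\lambda^{-1}=O(n^{-\eta})$, $\Lambda=O(n)$, $\|\theta\|=O(n^\tau)$, and that no $|\theta_j|$ lies in a window around $a_n$. For normal errors it needs $\log p=O(n^\nu)$ and $\alpha<(\eta-\nu-\tau)/3$. For other errors it needs $p=O(n^l)$ and more than $6l$ moments. Zhang and Politis (2022) debiased the ridge estimator and developed bootstrap inference, still with polynomial bounds on $p$, $\lambda^{-1}$ and $\|\theta\|$.

The general theory of sparse regression also applies to $\theta$. For any design and $s$-sparse coefficients, aggregation gives $R=O(\sigma^2\min\{r,s\log(ep/s)\})$ [Rigollet and Tsybakov (2011)], and Alquier and Lounici (2011) give a bound with leading constant 4. The sharp constant 2 is known for orthogonal designs [Donoho et al. (1992)] and isotropic Gaussian designs [Su and Candès (2016), Guo et al. (2024)]. These results do not use the constraint $\theta\in\mathcal R(X)$, and they depend on $p$.

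For polynomial-time methods, the usual bounds carry a factor equal to a condition number or a restricted version of it; see Bickel, Ritov and Tsybakov (2009) and Liu and Barber (2020). Chandrasekaran, Meka and Stavropoulos (2025) essentially remove this factor when the support is random. We consider arbitrary supports.

In Section 2 we show that the constraint $\theta\in\mathcal R(X)$ reduces (1) to a regression on about $r$ variables, in which the sparsity is a sum of leverages. Section 3 contains the main results. They replace $p$ by $r$, replace $s$ by the total leverage, and attain the constant 2, with no condition on $X$, $p$ or $\|\theta\|$. They also give consistency under model (1) and sparsity alone.

Section 4 treats polynomial-time estimators. We observe that (2) needs a correction when $\eta<1$, and we obtain a stronger bound by refitting. We then reduce the factor $\kappa$ to $\sqrt\kappa$ and show, conditionally, that this power is optimal. Proofs are collected in Section 5.

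## 2. Projection and effective sparsity

Write $X=PDQ'$, where $P'P=Q'Q=I_r$ and $D$ is diagonal and nonsingular. Then $\theta=QQ'\beta$. Put $\mu=X\theta$. Let $q_j'$ be the $j$th row of $Q$, and let $\ell_j=\|q_j\|^2$ be the leverage of the $j$th variable. We have
$$\sum_jq_jq_j'=I_r,\qquad0\le\ell_j\le1,\qquad\sum_j\ell_j=r.$$
For $S\subset\{1,\dots,p\}$, let $\theta_S$ be $\theta$ with its components outside $S$ set to zero, and define
$$d(S)=\sum_{j\in S}\ell_j,\qquad\rho(S)=\Lambda\|\theta_{S^c}\|^2.$$
We call $d(S)$ the effective size of $S$. It is at most $\min(|S|,r)$. The corresponding sparsity class is
$$\Theta(X,d,\rho)=\{\theta\in\mathcal R(X):\ d(S)\le d\text{ and }\rho(S)\le\rho\text{ for some }S\}.$$
Under the conditions of Shao and Deng, $S=\{j:|\theta_j|>a_n\}$ satisfies $d(S)\le s_n=o(n)$ and $\rho(S)\le\Lambda a_nv_n=o(n)$.

Counting components is too restrictive when $p$ is large. Since $\theta_j^2\le\ell_j\|\theta\|^2$, we have $\|\theta_S\|^2\le d(S)\|\theta\|^2$. Hence, if $\max_j\ell_j=O(r/p)$ and $p\ge n^2$, any $o(n)$ components carry a vanishing share of $\|\theta\|^2$. The effective size avoids this difficulty. For example, replacing each column by $L$ copies scaled by $L^{-1/2}$ multiplies $p$ and $|S|$ by $L$, but leaves $d(S)$, $\rho(S)$ and the statistical problem unchanged.

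Our main tool is a way of subsampling the variables. For symmetric matrices, $A\preceq B$ means that $B-A$ is nonnegative definite.

**Lemma 1.** *Let $0<\delta\le1$. There is a random vector $w\in[0,\infty)^p$, whose law depends only on $Q$ and $\delta$, such that $\sum_jw_jq_jq_j'\succeq I_r$ almost surely and, for every $j$,*
$$P(w_j>0)\le(1+\delta)\ell_j,\qquad Ew_j\le25\delta^{-2}.$$
*It can be generated in an expected number $O(r/\delta)$ of steps, each taking polynomial time.*

The construction adapts the barrier method of Batson, Spielman and Srivastava (2012), as randomized by Lee and Sun (2018). The closest result is that of Chkifa and Dolbeault (2024), who control the total sample size and the expected weights. We need a bound on each inclusion probability, which comes from following the whole inverse matrix instead of its trace.

Draw $w$ independently of $y$, and put
$$J=\{j:w_j>0\},\qquad B=\sum_jw_jq_jq_j',\qquad z_j=w_jXQB^{-1}q_j.$$
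For $T\subset J$, let $H_T$ be the orthogonal projection onto the span of $\{z_j:j\in T\}$.

**Lemma 2.** *For every $\theta\in\mathcal R(X)$, every $S$ and every realization of $w$,*
$$\|\mu-H_{J\cap S}\mu\|^2\le\Lambda\sum_{j\notin S}w_j\theta_j^2.$$

The two lemmas give, for each fixed $S$,
$$E|J|\le(1+\delta)r,\quad E|J\cap S|\le(1+\delta)d(S),\quad E\|\mu-H_{J\cap S}\mu\|^2\le25\delta^{-2}\rho(S).\tag{3}$$
Thus $p$ has disappeared from the problem.

A fit $\tilde\mu$ in the column space of $X$ determines the estimator $X^+\tilde\mu$ of $\theta$, where $X^+=QD^{-1}P'$. We allow randomized estimators. Taking the conditional expectation given $y$ removes the randomization without increasing $R$. Below, $C$ and $c$ are positive absolute constants, and $C_k$ depends only on $k$.

## 3. Optimal rates

### 3.1. Normal errors

For integers $1\le d\le r\le\min(n,p)$ and for $\rho\ge0$, let
$$R^*=\sup_X\ \inf_{\tilde\theta}\ \sup_{\theta\in\Theta(X,d,\rho)}R(\tilde\theta),$$
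where $X$ ranges over the $n\times p$ matrices of rank $r$.

**Theorem 1.** *Assume model (1) with normal errors.*

*(i) For $0<\delta\le1/2$, there is an estimator depending only on $(X,y,\sigma,\delta)$ such that, for every $X$, every $\theta\in\mathcal R(X)$ and every $S$,*
$$R(\tilde\theta)\le\sigma^2\Big\{(2+8\delta)\,d(S)\log\frac{2er}{d(S)}+\frac{2d(S)}\delta+3\Big\}+\frac{25}{\delta^2}\rho(S).\tag{4}$$

*(ii) Up to absolute constant factors,*
$$R^*\asymp\min\{\sigma^2r,\ \sigma^2d\log(er/d)+\rho\}.$$
*If $d/r\to0$ and $\rho=o(\sigma^2d\log(r/d))$, then*
$$R^*=(2+o(1))\,\sigma^2d\log(r/d).$$

The logarithmic term in (4) is read as 0 when $d(S)=0$. The estimator aggregates least squares fits on subsets of the $z_j$, and it adapts to the best $S$.

When $r\asymp n$ and $\sigma$ is fixed, the theorem shows that $d/n\to0$ and $\rho/n\to0$ are necessary and sufficient for uniform $L_2$-consistency over all designs. For exactly sparse $\theta$, it improves $s\log(ep/s)$ to $d\log(er/d)$ with $d\le s$. The gain is a power of $n$ when $\log p=n^\nu$, $s\log p\le r$ and $0<\nu<1$, even if $d=s$.

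### 3.2. Nonnormal errors

Take $\delta=1$ in Lemma 1. For $h>0$, let $\hat T$ minimize
$$\|y-H_Ty\|^2+h|T|$$
over $T\subset J$, and put $\tilde\theta_h=X^+H_{\hat T}y$.

**Theorem 2.** *Assume model (1).*

*(i) Suppose that the error distribution does not depend on $n$ and that there are sets $S_n$ with $d(S_n)/n\to0$ and $\rho(S_n)/n\to0$. Then $\tilde\theta_{h_n}$ is $L_2$-consistent whenever $h_n\to\infty$ and $h_nd(S_n)/n\to0$.*

*(ii) Suppose that $E|\varepsilon_1|^k\le\sigma_k^k$ for some $k\ge2$, and let $0<d\le r$. For $h$ a suitable multiple of $k\sigma_k^2(r/d)^{2/k}$ and all $\theta\in\Theta(X,d,\rho)$,*
$$R(\tilde\theta_h)\le C_k\sigma_k^2\,d\,(r/d)^{2/k}+C\rho.$$
*For every integer $1\le d\le r/2$, there are a design of rank $r$ and an error distribution satisfying the moment bound for which every estimator has maximum risk at least $c\sigma_k^2d(r/d)^{2/k}$ over $\Theta(X,d,0)$.*

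Part (i) needs no higher moment, no bound on $p$, $\lambda$ or $\|\theta\|$, and no separation of large components from small ones. The rate in (ii) is that of the sequence model with polynomial tails [Comminges et al. (2021)]. It holds here for every design, without an extra logarithm.

## 4. Estimators computable in polynomial time

The estimators of Section 3 search over subsets. We now start instead from $\hat\theta=X^+y$, the limit of the ridge estimator as its penalty tends to zero. The errors enter through
$$G(t)=\sup_{\|u\|\le1}E\big[(u'\varepsilon)^2\,1\{|u'\varepsilon|>t\}\big].$$
For normal errors, $G(t)\le3\sigma^2e^{-t^2/(4\sigma^2)}$. If $E|\varepsilon_1|^k\le\sigma_k^k$ with $k\ge2$, then $G(t)\le C_k\sigma_k^kt^{2-k}$, because $E|u'\varepsilon|^k\le C_k\sigma_k^k\|u\|^k$ [Whittle (1960)].

### 4.1. Variable selection and refitting

Thresholding alone does not achieve (2) when $\eta<1$. To see this, take normal errors, $p=n+1$ and $X'X=\operatorname{diag}(A,nI_{n-2},0)$. Here $A$ is $2\times2$, with eigenvalues $n$ and $\sqrt n$ and eigenvectors $(1,\pm1)'$. Let $\theta=(1,0,\dots,0)'$.

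The assumptions of Shao and Deng hold with $\eta=1/2$, $\tau=0$ and $\alpha=\nu=0.1$. Their penalty is $h_n=n^{0.2+o(1)}$, so (2) asserts the rate $1/n$. With probability tending to one, only the first component survives thresholding. Its ridge estimate is normal with variance asymptotic to $\sigma^2/(2\sqrt n)$, while the first column has squared length at least $n/2$. Hence $R/n$ is at least of order $n^{-1/2}$.

Refitting removes this loss. For $a>0$, let $\hat S=\{j:|\hat\theta_j|>a\}$. Take $\delta=1$ in Lemma 1, and put $\theta^*=X^+H_{J\cap\hat S}\,y$.

**Theorem 3.** *Assume model (1). For $u>1$, let $S_-=\{j:|\theta_j|>au\}$, $S_+=\{j:|\theta_j|>a/u\}$ and $t=a(1-1/u)\sqrt\lambda$. Then*
$$P(S_-\subset\hat S\subset S_+)\ge1-rG(t)/t^2\tag{5}$$
*and*
$$R(\theta^*)\le2\sigma^2d(S_+)+25\rho(S_-)+\{2r+25\kappa(1-1/u)^{-2}\}\,rG(t).\tag{6}$$

Suppose that the errors are normal, $\lambda^{-1}=O(n^{-\eta})$, $\Lambda=O(n)$, $a\asymp n^{-\alpha}$ and $u=1+1/\log\log n$. For every $\alpha<\eta/2$, the terms containing $G(t)$ decay faster than any power of $n$, whatever $p$ and $\|\theta\|$ may be. Thus (5) extends the selection theorem of Shao and Deng beyond their range $\alpha<(\eta-\nu-\tau)/3$, when $\tau\ge0$.

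Their window condition is $S_-=S_+$. Under it, (6) gives (2) with $s_n$ replaced by $d(S_+)\le s_n$ and with a negligible last term.

With $k$ moments and fixed $u$, the failure probability in (5) is $O(r(\lambda a^2)^{-k/2})$. The corresponding bound in Theorem 1 of Zhang and Politis (2022) has their upper bound for $p$ in place of $r$.

### 4.2. Dependence on the condition number

Theorem 3 requires a threshold above the noise level $\sigma/\sqrt\lambda$. The components below that level can still contribute heavily to $X\theta$. We recover them by fitting an elastic net [Zou and Hastie (2005)] to the residuals.

For $t>0$, put $c_j=t\sqrt{\ell_j/\lambda}$ and $\omega=\sqrt{\lambda\Lambda}$. Define
$$\bar\theta_j=\operatorname{sign}(\hat\theta_j)(|\hat\theta_j|-2c_j)_+,\qquad\check\theta=\bar\theta+\hat b,$$
where $\hat b$ minimizes the convex function
$$\|y-X\bar\theta-Xb\|^2+\omega\sum_j(b_j^2+2c_j|b_j|).$$

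**Theorem 4.** *Assume model (1). For every $X$, every $\theta\in\mathcal R(X)$, every $S$ and every $t>0$,*
$$R(\check\theta)\le\sqrt\kappa\,\{60t^2d(S)+6rG(t)\}+5\rho(S).$$

For normal errors, the choice $t^2=4\sigma^2\log(er/d)$ gives
$$R(\check\theta)\le C\sqrt\kappa\,\sigma^2d\log(er/d)+5\rho\qquad\text{on }\Theta(X,d,\rho).\tag{7}$$
With $k$ moments, $t=\sigma_k(r/d)^{1/k}$ gives $C_k\sqrt\kappa\,\sigma_k^2d(r/d)^{2/k}+5\rho$. So the optimal rates are attained in polynomial time when $\kappa$ is bounded.

The first step is a leverage-weighted form of the soft-thresholded least squares estimator of Pathak and Ma (2024). Their bound on the estimation error yields a prediction bound proportional to $\kappa$. The second step reduces this factor to $\sqrt\kappa$.

Under the eigenvalue conditions of Shao and Deng, and with $\rho=o(n)$, (7) gives consistency when $d\log n=o(n^{(1+\eta)/2})$. A bound linear in $\kappa$ needs $d=o(n^\eta)$. The lower bound of Zhang, Wainwright and Jordan (2014) does not conflict with (7), since it concerns restricted eigenvalues and estimators required to be sparse.

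### 4.3. A computational barrier

One would like to have the rate of Theorem 1 in polynomial time for every design. We show that this would solve a testing problem believed to be hard.

Fix $\gamma\in(0,1)$ and let $k\to\infty$, with $m=\lceil k^{2+\gamma}\rceil$ and $N=\lfloor k^{2-\gamma}\rfloor$. We observe $2N$ independent vectors in $\mathbb R^{m+1}$. Under the null hypothesis their law is $N(0,I)$. Under the alternative it is $N(0,(I+kvv')^{-1})$, where $v$ is drawn uniformly from the vectors with exactly $k$ nonzero components, each equal to $\pm k^{-1/2}$. Consider the following condition.

**(H)** For every $\gamma\in(0,1)$, no randomized polynomial-time test has both error probabilities tending to zero.

This is an instance of the conjectured hardness of sparse principal component analysis with a negative spike. Kelner et al. (2024) and Buhai, Ding and Tiegel (2024) support that conjecture with lower bounds for low-degree polynomials, and they reduce the problem to sparse regression with a random design. We build on their reduction. The additional step is to simulate extra observations that bound the smallest eigenvalue from below.

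**Theorem 5.** *Let $0\le b<1/2$ and $K>0$. Suppose that a polynomial-time estimator, given $(X,y,\sigma,d)$, satisfies*
$$R(\tilde\theta)\le K\sigma^2\kappa^b\,d\,(\log n)^K$$
*under normal errors, for all designs with $n<p\le2n$, all integers $1\le d\le r$ and all $\theta\in\Theta(X,d,0)$. Then (H) is false.*

The estimator in Theorem 5 need not be sparse. Under (H), Theorems 4 and 5 therefore identify $1/2$ as the optimal power of $\kappa$.

Some limitations remain. Condition (H) is unproved. The lower bounds concern the worst design, not each design separately. The estimator in Theorem 1 uses $\sigma$, and we have not found the sharp constant multiplying $\rho$.

## 5. Proofs

**Proof of Lemma 1.** Put $\gamma=\delta/4$ and $b=1+\gamma$. Starting from $t_0=0$ and $w^{(0)}=0$, we construct a process for which
$$M_i=(1-t_i)I_r+\sum_jw_j^{(i)}q_jq_j'$$
stays positive definite. Given the state at step $i$, define
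$$Y_i=M_i^{-1},\qquad s_i=\min\Big\{b-t_i,\ \frac{\gamma}{b\operatorname{tr}Y_i}\Big\},\qquad Z_i=(M_i-s_iI_r)^{-1}.$$
Since $s_iI_r\preceq(\gamma/b)M_i$, the matrix $Z_i$ is positive definite and $Z_i\preceq bY_i$.

Set $t_{i+1}=t_i+s_i$. Select at most one index, choosing $j$ with probability $bs_i\,q_j'Z_iq_j$. These probabilities sum to $bs_i\operatorname{tr}Z_i\le b\gamma<1$. If $j$ is selected, increase its weight by $1/(\gamma q_j'Z_iq_j)$. Then $M_{i+1}$ is positive definite. Once $t_i=b$, the process does not move.

If no index is selected, $Y_{i+1}=Z_i$. If $j$ is selected, the Sherman–Morrison formula gives
$$Y_{i+1}=Z_i-\frac{Z_iq_jq_j'Z_i}{b\,q_j'Z_iq_j}.$$
Let $E_i$ denote conditional expectation at step $i$. Using $\sum_jq_jq_j'=I_r$, we obtain
$$E_iY_{i+1}=Z_i-s_iZ_i^2\preceq Z_i(I_r+s_iZ_i)^{-1}=Y_i.$$
Consequently $V_i=(b-t_i)Y_i+\sum_{l<i}s_lY_l$ satisfies $E_iV_{i+1}\preceq V_i$, with $V_0=bI_r$. By monotone convergence,
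$$E\sum_is_iY_i\preceq bI_r.\tag{8}$$

Each step with $t_{i+1}<b$ contributes $\gamma/b$ to $\sum_is_i\operatorname{tr}Y_i$. So the process reaches $t_i=b$ after an expected number of steps at most $1+b^2r/\gamma$. At that time, $\sum_jw_j^{(i)}q_jq_j'\succeq\gamma I_r$.

By (8), the expected number of selections of $j$ is at most
$$b^2q_j'\Big(E\sum_is_iY_i\Big)q_j\le b^3\ell_j\le(1+\delta)\ell_j.$$
The conditional expected increase of its weight at step $i$ is at most $bs_i/\gamma$. Since $\sum_is_i=b$, its expected final weight is at most $b^2/\gamma$. Divide the final weights by $\gamma$ and note that $b^2/\gamma^2=(1+4/\delta)^2\le25/\delta^2$. ∎

**Proof of Lemma 2.** Write $\theta=Q\xi$, so that $\theta_j=q_j'\xi$ and $\sum_jw_j\theta_jq_j=B\xi$. Then $\mu=\sum_{j\in J}\theta_jz_j$, and
$$\mu-\sum_{j\in J\cap S}\theta_jz_j=XQu,\qquad u=B^{-1}\sum_{j\notin S}w_j\theta_jq_j.$$
By the Cauchy–Schwarz inequality,
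$$u'Bu=\sum_{j\notin S}w_j\theta_jq_j'u\le\Big(\sum_{j\notin S}w_j\theta_j^2\Big)^{1/2}(u'Bu)^{1/2}.$$
The result follows from $\|XQu\|^2\le\Lambda\|u\|^2\le\Lambda u'Bu$. ∎

The next lemma is a continuous-time form of the progressive mixture rule [Catoni (2004)]. It rests on the link between predictive and quadratic risk developed by Brown, George and Xu (2008). We include the proof because the constant matters.

**Lemma 3.** *Let $z\sim N(\mu,s^2I_n)$, with $s$ known. Given finitely many vectors $f_l$ and weights $\pi_l>0$ with $\sum_l\pi_l\le1$, there is an estimator $\hat f$ in the convex hull of the $f_l$ such that, for all $\mu$,*
$$E\|\hat f-\mu\|^2\le\min_l\{\|f_l-\mu\|^2+2s^2\log(1/\pi_l)\}.$$

**Proof.** Let $Y_t$, $0\le t\le1$, be $tz$ plus $s$ times an independent standard Brownian bridge in $\mathbb R^n$. Then $Y_t=t\mu+sW_t$ for a standard Brownian motion $W$. Put
$$L_t=\sum_l\pi_l\exp\{(f_l'Y_t-t\|f_l\|^2/2)/s^2\},$$
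and let $\bar f_t$ be the average of the $f_l$ with weights proportional to these summands. Itô's formula gives
$$s^2\,d\log L_t=\bar f_t'\,dY_t-\tfrac12\|\bar f_t\|^2dt.$$
Since $\bar f_t$ is bounded and $L_0\le1$,
$$\int_0^1E\|\bar f_t-\mu\|^2dt\le\|\mu\|^2-2s^2E\log L_1.$$
Keeping one summand of $L_1$ shows that $2s^2E\log L_1\ge2s^2\log\pi_l+2f_l'\mu-\|f_l\|^2$. Take $\hat f=\int_0^1\bar f_t\,dt$ and apply Jensen's inequality. ∎

**Proof of Theorem 1.** (i) We split the observation by adding noise, as in Nemirovski (2000). With an independent $g\sim N(0,\sigma^2I_n)$, put
$$y_1=y+\sqrt{(1-\delta)/\delta}\;g,\qquad y_2=y-\sqrt{\delta/(1-\delta)}\;g.$$
These vectors are independent and normal with mean $\mu$. Their covariance matrices are $\sigma^2I_n/\delta$ and $\sigma^2I_n/(1-\delta)$.

Conditionally on $(w,y_1)$, apply Lemma 3 to $y_2$ with
$$f_T=H_Ty_1,\qquad\pi_T=2^{-|T|-1}\binom{|J|}{|T|}^{-1},\qquad T\subset J,$$
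and set $\tilde\theta=X^+\hat f$. For $T=J\cap S$,
$$E(\|f_T-\mu\|^2\mid w)\le\|\mu-H_T\mu\|^2+\sigma^2|T|/\delta.$$
Also $\log(1/\pi_T)\le F(|T|,|J|)+\log2$, where $F(x,m)=x\log(2em/x)$.

The function $F$ is jointly concave. It increases in $m$, and it increases in $x$ for $x\le m$. By Jensen's inequality and (3),
$$EF(|T|,|J|)\le F\big((1+\delta)d(S),(1+\delta)r\big)=(1+\delta)d(S)\log\frac{2er}{d(S)}.$$
Combining these bounds with (3) gives
$$R(\tilde\theta)\le\frac{25}{\delta^2}\rho(S)+\frac{1+\delta}\delta\sigma^2d(S)+\frac{2\sigma^2}{1-\delta}\Big\{(1+\delta)d(S)\log\frac{2er}{d(S)}+\log2\Big\}.$$
This implies (4), since $(1+\delta)/(1-\delta)\le1+4\delta$.

(ii) The upper bound on the order follows from (4) with $\delta=1/2$ and from $R(X^+y)=\sigma^2r$. For the sharp constant, divide (4) by $\sigma^2d\log(r/d)$, take the upper limit, and then let $\delta\to0$.

For the lower bounds, take $X=\operatorname{diag}(I_r,0)$, which gives the normal means model in $\mathbb R^r$. The class $\Theta(X,d,\rho)$ contains all $d$-sparse vectors of $\mathbb R^r$. Their minimax squared error is at least $c\sigma^2d\log(er/d)$, and it is $(2+o(1))\sigma^2d\log(r/d)$ as $d/r\to0$; see Donoho et al. (1992), Birgé and Massart (2001) and Johnstone (2019, Chapter 8).

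The class also contains $\{-a,a\}^r$ with $a^2=\min(\sigma^2,\rho/r)$. The uniform prior on this set has Bayes risk at least $cra^2=c\min(\sigma^2r,\rho)$. The larger of the two lower bounds has the stated order. ∎

**Proof of Theorem 2.** Put $\hat\mu=H_{\hat T}y$, $T_0=J\cap S$, $\mu_0=H_{T_0}\mu$ and $U=\hat T\cup T_0$. By the definition of $\hat T$,
$$\|\hat\mu-\mu\|^2\le\|\mu_0-\mu\|^2+2\varepsilon'(\hat\mu-\mu_0)+h|T_0|-h|\hat T|.$$
Use $2\varepsilon'(\hat\mu-\mu_0)\le4\|H_U\varepsilon\|^2+\|\hat\mu-\mu_0\|^2/4$ and $|U|\le|\hat T|+|T_0|$ to obtain
$$\|\hat\mu-\mu\|^2\le3\|\mu_0-\mu\|^2+4h|T_0|+2\max_{T\subset J}\{4\|H_T\varepsilon\|^2-h|T|\}.\tag{9}$$

Fix $M\ge\sigma$. Let $\zeta_i$ be $\varepsilon_i1\{|\varepsilon_i|\le M\}$ minus its mean. Then
$$4\|H_T\varepsilon\|^2\le8\|H_T\zeta\|^2+8\|P'(\varepsilon-\zeta)\|^2,\qquad E\|P'(\varepsilon-\zeta)\|^2\le rE[\varepsilon_1^21\{|\varepsilon_1|>M\}].$$
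Let $v_0=M^2/\log(1+M^2/\sigma^2)$. By convexity, $e^{x/v_0}-1\le x/\sigma^2$ for $0\le x\le M^2$. Hence
$$E\exp(\varepsilon_1^21\{|\varepsilon_1|\le M\}/v_0)\le2.$$
The standard equivalence of sub-Gaussian conditions [Vershynin (2018), Sections 2.5–2.6] gives $Ee^{t\zeta_1}\le e^{vt^2/2}$ for all $t$, where $v=C_0v_0$ and $C_0$ is an absolute constant.

Condition on $w$, and let $g\sim N(0,I_n)$ be independent of everything else. Then
$$Ee^{\|H_T\zeta\|^2/(4v)}=Ee^{g'H_T\zeta/\sqrt{2v}}\le Ee^{\|H_Tg\|^2/4}\le2^{|T|/2}.$$
Bounding a maximum by the logarithm of a sum of exponentials, and using Jensen's inequality, we get
$$E\max_{T\subset J}\{8\|H_T\zeta\|^2-h|T|\}\le32v|J|\log\big(1+\sqrt2e^{-h/(32v)}\big)\le32\sqrt2\,v|J|e^{-h/(32v)}.$$
Take $h=32C_0AM^2$ with $A\ge1$. Then $e^{-h/(32v)}\le(\sigma/M)^{2A}$ and $v\le2C_0M^2$. From (3) and (9),
$$R(\tilde\theta_h)\le C\big\{hd(S)+\rho(S)+rM^2(\sigma/M)^{2A}+rE[\varepsilon_1^21\{|\varepsilon_1|>M\}]\big\}.$$
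For (i), take $A=2$. Then $M\to\infty$ and the last two terms are $o(n)$. For the upper bound in (ii), take $A=k/2$ and $M=\sigma_k(r/d)^{1/k}$. Each of the last two terms is then at most $r\sigma_k^kM^{2-k}=dM^2$.

For the lower bound, let $X=\operatorname{diag}(I_r,0)$, $m=\lfloor r/d\rfloor\ge2$ and $a=\sigma_km^{1/k}$. Let each error equal $a$ or $-a$ with probability $1/(2m)$ each, and 0 otherwise. Form $d$ disjoint blocks of $m$ coordinates among the first $r$. Independently in each block, set one uniformly chosen component of $\theta$ to $a$. All other components are zero.

Consider the outcome in a block that has the value $a$ at two given positions and zero elsewhere. It occurs jointly with the signal at either specified position with probability
$$\frac1{2m^2}\Big(1-\frac1m\Big)^{m-1}\ge\frac1{2em^2}.$$
For any estimate, the losses at these two signals sum to at least $a^2$. Summing over pairs of positions shows that the Bayes risk of a block is at least $\binom m2a^2/(2em^2)\ge a^2/(8e)$. The blocks are independent and $m\ge r/(2d)$, so the bound follows. ∎

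**Proof of Theorem 3.** Put $Z_j=\hat\theta_j-\theta_j=q_j'D^{-1}P'\varepsilon$. This has the form $\sqrt{\ell_j/\lambda}\,u_j'\varepsilon$ with $\|u_j\|\le1$. Therefore, for every $t>0$,
$$E\big[Z_j^21\{|Z_j|>t\sqrt{\ell_j/\lambda}\}\big]\le\ell_jG(t)/\lambda.\tag{10}$$
Let $\Delta=a(1-1/u)=t/\sqrt\lambda$. Since $\ell_j\le1$,
$$\sum_jE[Z_j^21\{|Z_j|>\Delta\}]\le rG(t)/\lambda.\tag{11}$$
Hence $\mathcal E=\{\max_j|Z_j|>\Delta\}$ has probability at most $rG(t)/t^2$. Outside $\mathcal E$ we have $S_-\subset\hat S\subset S_+$, which proves (5).

Next, write $H=H_{J\cap\hat S}$, so that $\|X\theta^*-\mu\|^2=\|\mu-H\mu\|^2+\|H\varepsilon\|^2$. If $j\in S_-\setminus\hat S$, then $|Z_j|>|\theta_j|(1-1/u)>\Delta$. Lemma 2, the independence of $w$ and $y$, and (11) give
$$E\|\mu-H\mu\|^2\le25\Lambda E\|\theta_{\hat S^c}\|^2\le25\rho(S_-)+25\kappa(1-1/u)^{-2}rG(t).$$
Finally,
$$\|H\varepsilon\|^2\le\|H_{J\cap S_+}\varepsilon\|^2+\|P'\varepsilon\|^21_{\mathcal E}.$$
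The first term has expectation at most $2\sigma^2d(S_+)$. For the second, split each coordinate of $P'\varepsilon$ according to whether its absolute value exceeds $t$. Its expectation is at most $r\{t^2P(\mathcal E)+G(t)\}\le2r^2G(t)$. This proves (6). ∎

**Proof of Theorem 4.** Let $\phi_j(x)=x^2+2c_j|x|$ and $\phi(b)=\sum_j\phi_j(b_j)$. Put $U=X'\varepsilon$ and $b^0=\theta_S-\bar\theta$. Coordinatewise maximization shows that, for every $b$,
$$2U'b-\omega\phi(b)\le\Psi:=\omega^{-1}\sum_j(|U_j|-\omega c_j)_+^2.$$
Comparing the criterion at $\hat b$ and at $b^0$ gives
$$\|X\check\theta-\mu\|^2\le\|X\theta_{S^c}\|^2+2U'(\hat b-b^0)-\omega\phi(\hat b)+\omega\phi(b^0).$$
Apply the preceding bound to $\hat b$ and to $-b^0$. We obtain
$$\|X\check\theta-\mu\|^2\le\rho(S)+2\Psi+2\omega\phi(b^0).\tag{12}$$
The $j$th column of $X$ has squared length at most $\Lambda\ell_j$, and $\omega c_j=t\sqrt{\Lambda\ell_j}$. Hence
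$$E\Psi\le\Lambda rG(t)/\omega=\sqrt\kappa\,rG(t).$$

With $Z_j$ as in (10), soft thresholding gives
$$|b_j^0|\le(|Z_j|-c_j)_++\begin{cases}3c_j,&j\in S,\\(|\theta_j|-c_j)_+,&j\notin S.\end{cases}$$
We have $\phi_j(x+x')\le2\phi_j(x)+2\phi_j(x')$, $\phi_j((|x|-c_j)_+)=(x^2-c_j^2)_+$ and $\phi_j(3c_j)=15c_j^2$. Together with (10), these imply
$$E\phi(b^0)\le\lambda^{-1}\{2rG(t)+30t^2d(S)\}+2\|\theta_{S^c}\|^2.$$
Substitute into (12), using $\omega/\lambda=\sqrt\kappa$ and $\omega\le\Lambda$. ∎

**Proof of Theorem 5.** Take $\gamma=1/2-b$ and $\zeta=1/\log k$. Split the $2N$ observations into two batches of size $N$. For each coordinate $i$, carry out the following construction.

In batch $l=1,2$, let $u_l\in\mathbb R^N$ be the $i$th column of the data matrix, and let $A_l$ be the remaining $N\times m$ matrix. Draw independent $g_1\sim N(0,\frac72I_N)$ and $g_2\sim N(0,I_m)$. Put $a=4\zeta\|u_2\|/k$ and
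$$X_0=\begin{pmatrix}A_1\\aI_m\end{pmatrix},\qquad X=\frac{(X_0\ \ X_0)}{\sqrt2},\qquad y=\begin{pmatrix}u_1+g_1\\2\zeta A_2'u_2/\|u_2\|+2\sqrt{1-\zeta^2}\,g_2\end{pmatrix}.$$
Here $n=N+m<p=2m\le2n$, and every leverage equals $1/2$. Run the estimator with $\sigma=2$ and $d=k-1$, and let $f$ consist of the first $N$ fitted values. Reject the null hypothesis if $\|u_1-f\|^2\le2N/3$ for some $i$. This test takes polynomial time.

Under the null hypothesis, the conditional law of $u_1$ given $(X,y)$ is normal with covariance $\frac79I_N$. A centered normal law gives a ball the largest probability when the ball is centered at zero. So the rejection probability is at most
$$(m+1)P(\chi_N^2\le6N/7)\to0.$$

Under the alternative, fix $v$ and an index $i$ in its support. Let $v_{-i}$ be $v$ with its $i$th component deleted, and put
$$\theta_0=-kv_iv_{-i}/2,\qquad\Sigma=(I_m+kv_{-i}v_{-i}')^{-1}.$$
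The formulas for conditional normal laws show that an observation $x$ satisfies
$$x_i\mid x_{-i}\sim N(\theta_0'x_{-i},\tfrac12),\qquad x_{-i}\mid x_i\sim N(2x_i\theta_0/k,\ \Sigma).$$
Thus $u_1=A_1\theta_0+e$, where $e\sim N(0,I_N/2)$ is independent of $A_1$. Given $(A_1,u_2)$, the two blocks of $y$ are independent, with laws
$$N(A_1\theta_0,4I_N)\qquad\text{and}\qquad N\big(a\theta_0,\ 4\{I_m-\zeta^2(I_m-\Sigma)\}\big).$$
The matrix $I_m-\Sigma$ has rank one and norm less than one. The conditional law of $y$ is therefore within total variation distance $O(\zeta^2)$ of $N(X\theta,4I_n)$, where
$$\theta=(\theta_0',\theta_0')'/\sqrt2\in\Theta(X,k-1,0).$$

The positive eigenvalues of $X'X$ are those of $A_1'A_1+a^2I_m$. The rows of $A_1$ are independent and normal with covariance at most $I_m$, so $\|A_1\|^2=O(m)$ with probability tending to one. Also $a^2\asymp k^{-\gamma}/\log^2k$ with probability tending to one. On these events $\kappa=O(k^{2+2\gamma}\log^2k)$, and the assumed risk bound is
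$$k^{1+2b+2b\gamma+o(1)}=k^{2-2\gamma+2b\gamma+o(1)}=o(N).$$
Markov's inequality and the total variation bound give $\|f-A_1\theta_0\|^2=o_P(N)$. Since $\|e\|^2/N\to1/2$ in probability, so does $\|u_1-f\|^2/N$. The test therefore rejects with probability tending to one, which contradicts (H). ∎
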